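\documentclass[a4paper,11pt]{scrartcl}
\usepackage[margin=72pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mechanism}[theorem]{Transition Mechanism}
\numberwithin{equation}{section}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rd}{\mathrm{d}}
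\newcommand{\e}{\mathrm{e}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xx}{\bar{x}}
\newcommand{\yy}{\bar{y}}
\newcommand{\KK}{\bar{K}}
\newcommand{\QQ}{\bar{Q}}
\newcommand{\ua}{\underline{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{A sharp criterion for dimension-independent Markov chain Monte Carlo on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
\noindent\textbf{Abstract.}
We study the preconditioned Crank--Nicolson (pCN) sampler and the elliptical slice sampler (ESS) on Hilbert spaces, and their reprojected versions on spheres.
Lie, Rudolf, Sprungk and Sullivan proved that reprojected pCN has a dimension-independent spectral gap if the log-likelihood is bounded.
We show, for arbitrary likelihoods, that this conclusion holds if and only if the acceptance probability is uniformly positive.
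Our lower bound on the gap depends only on the step size and the minimal acceptance probability, and it is optimal up to an absolute factor in the latter.
The same condition gives mixing in $O(\log d)$ steps from almost every starting point.
For ESS we prove dimension-independent spectral gaps, in particular for all polynomial likelihoods of bounded degree on the sphere.
In Bayesian density estimation, reprojected ESS turns out to be dimension independent, whereas reprojected pCN is not, however it is tuned.

\smallskip\noindent\textbf{Keywords.}
Markov chain Monte Carlo $\bullet$ spectral gap $\bullet$ dimension independence $\bullet$ elliptical slice sampling $\bullet$ Gaussian noise stability

\smallskip\noindent\textbf{2020 Mathematics Subject Classification.}
60J22 $\bullet$ 60E15 $\bullet$ 62H11 $\bullet$ 65C40
\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo (MCMC) method for a discretised function-space posterior should not slow down when the discretisation is refined.
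For Gaussian priors, two standard methods with this aim are the preconditioned Crank--Nicolson (pCN) sampler \citep{Cotter} and the elliptical slice sampler (ESS) of \citet{Murray}.
\citet{Lie} adapted both to the sphere $\Sph^{d-1}$ with an angular central Gaussian (ACG) prior.
Their \emph{reprojected} samplers lift the current state to a random point of its ray, take a step in $\RR^d$, and normalise the result.

The main result of that paper \citep[Theorem~3.10]{Lie} gives reprojected pCN a spectral gap independent of $d$, provided that the potential, i.e.\ the negative log-likelihood, is bounded.
The corresponding question for ESS is left open there.
Boundedness excludes likelihoods that vanish somewhere or whose peaks grow with $d$, and both features occur in density estimation.
In this work we determine exactly which targets give pCN a dimension-independent gap, and we answer the question about ESS.

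\subsection{Contribution}

Let $\ua$ be the essential infimum, over the current state, of the probability that a proposal is accepted.
For ESS this refers to the first point tried on the ellipse.
For a pCN step size $s\in(0,1]$, and with $F$ the standard normal distribution function, put
\begin{equation}\label{eq:Psi}
\rho\defeq\sqrt{1-s^2},\qquad \kappa\defeq\frac{1+\rho}{1-\rho},\qquad
\Psi_s(a)\defeq F\bigl(\kappa F^{-1}(a)\bigr),\qquad \Psi_s(0)\defeq0.
\end{equation}
We obtain the following results.
\begin{enumerate}[label=(\arabic*)]
\item For every target that has a density with respect to the prior, pCN and reprojected pCN satisfy
\[
(\ua/48)^{\kappa^2}\le\Psi_s(\ua/48)\le\gap\le\ua
\]
(Theorems~\ref{thm:H} and~\ref{thm:main}).
On the sphere, a uniform lower bound on $\ua$ is also equivalent to a total variation bound $c_1d\,\e^{-c_2n}$ from almost every starting point.
\item ESS and reprojected ESS have a gap of at least $\exp(-c/\ua^2)$, with $c$ absolute.
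On the sphere we also obtain a dimension-independent gap for a class of unbounded potentials for which $\ua$ may tend to zero (Theorem~\ref{thm:good}).
\item Both lower bounds in terms of $\ua$ are optimal up to the absolute constants.
As $s\to0$, the worst pCN gap subject to $\ua\ge a$ is $\exp(-\Theta(s^{-4}))$ if $a<1/2$, and $\exp(-\Theta(s^{-2}))$ if $1/2<a<1$ (Theorem~\ref{thm:opt}).
\item In the density estimation problem of \citet{Lie}, reprojected ESS has a dimension-independent gap, while the gap of reprojected pCN tends to zero uniformly in $s$ (Theorem~\ref{thm:density}).
\end{enumerate}

\subsection{Outline}

Section~\ref{ssec:related} reviews earlier work and Section~\ref{ssec:prelim} fixes notation.
Section~\ref{sec:H} proves a general inequality for Metropolis kernels and applies it in Hilbert spaces.
The results on the sphere are in Section~\ref{sec:S}, and density estimation is treated in Section~\ref{sec:density}.
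Section~\ref{sec:closing} lists what remains open.
The two appendices contain the proof of optimality.

\subsection{Overview of related work}\label{ssec:related}

\citet{Hairer} proved a dimension-independent gap for pCN under a local Lipschitz condition and a condition on acceptance in the tails.
\citet{Andrieu} gave explicit bounds for smooth convex potentials.
The closest recent result is due to \citet{KimRao}.
They record the Holley--Stroock bound for bounded potentials, which improves the constant in \citet{Lie}, and they use a drift condition to treat locally bounded quasiconvex potentials with bounded likelihood.
All these conditions are sufficient but not necessary.

That $\ua>0$ is necessary for a Metropolis chain to be geometrically ergodic goes back to \citet{RT}.
The converse is known for the independence sampler, which is the case $s=1$ \citep{MT,Liu}, and qualitatively under compactness assumptions \citep{AP}.
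Compactness fails for pCN in infinite dimensions.
We replace it with the noise stability inequality of \citet{Borell}.
The idea of combining control of small sets with a positivity-improving property comes from the theory of Markov semigroups; see \citet{Aida} and \citet{GongWu}.
In our setting both properties are required only of the proposal under the prior, and so the resulting constants do not depend on the target.

For ESS, \citet{NRS} proved geometric ergodicity in fixed dimension, and \citet{HTR} proved reversibility and positivity in Hilbert spaces.
For a constant likelihood, the spectrum is given by \citet{LTD} and a logarithmic mixing bound by \citet{MarcoTokdar}.
\citet{RudolfSchar} note that, to their knowledge, no theory confirms the dimension-independent gap that experiments suggest for ESS.

\subsection{Preliminaries and notation}\label{ssec:prelim}

State spaces are Polish, and all sets and functions are Borel.
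We write $\norm{\cdot}_\nu$ for the norm of $L^2(\nu)$ and $(\nu\otimes K)(\rd x,\rd y)\defeq\nu(\rd x)K(x,\rd y)$.
The spectral gap of a $\nu$-reversible kernel $K$ is one minus its norm on the centred functions in $L^2(\nu)$.
If $K$ is positive semi-definite, as all four samplers are, then
\[
\gap_\nu(K)=\inf_{\Var_\nu(f)>0}\frac{\cE_K(f)}{\Var_\nu(f)},\qquad
\cE_K(f)\defeq\frac12\int (f(x)-f(y))^2\,\rd(\nu\otimes K).
\]
A \emph{top set} of a function $f$ in a set $B$ is a subset $B'$ such that $f(x)\ge f(y)$ for all $x\in B'$ and $y\in B\setminus B'$.
Under an atomless measure, top sets of any prescribed measure up to that of $B$ exist.

Let $h(t)\defeq F'(t)/F(-t)$.
The identity $1/h(t)=\int_0^\infty\e^{-ty-y^2/2}\,\rd y$ shows that $h(t)$ increases and $h(t)/t$ decreases on $(0,\infty)$.
For $a=F(-t)<1/2$, the derivative of $\log\Psi_s(a)$ with respect to $\log a$ is $\kappa h(\kappa t)/h(t)\in[\kappa,\kappa^2]$.
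Since $\Psi_s(1/2)=1/2$, it follows that
\begin{equation}\label{eq:Psiprop}
\Psi_s(a)\ge a^{\kappa^2},\qquad \Psi_s(a/k)\le k^{-\kappa}\Psi_s(a)\qquad\text{for } a\le1/2,\ k\ge1.
\end{equation}

\section{Spectral gaps in Hilbert spaces}\label{sec:H}

\subsection{Metropolis kernels with a prior-reversible proposal}

We begin in a general setting, which will cover both the Hilbert space and the sphere.
Let $\nu_0$ be an atomless probability measure on $\XX$.
Let $L=\e^{-\Phi}\colon\XX\to[0,\infty)$ satisfy $Z\defeq\int L\,\rd\nu_0\in(0,\infty)$, and put $\nu\defeq Z^{-1}L\nu_0$.
Given a $\nu_0$-reversible proposal kernel $Q$, define
\[
\alpha(x,y)\defeq\min\Bigl\{1,\frac{L(y)}{L(x)}\Bigr\},\qquad
a(x)\defeq\int\alpha(x,y)\,Q(x,\rd y),\qquad
\ua\defeq\operatorname*{\nu\text{-}ess\,inf}_{x}a(x),
\]
with $\alpha(x,y)\defeq1$ if $L(x)=0$.
The Metropolis kernel is $M(x,\rd y)\defeq\alpha(x,y)Q(x,\rd y)+(1-a(x))\delta_x(\rd y)$.

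For $\delta\in(0,1/2)$ and $0<v\le u$, we call $Q$ \emph{$(\delta,u,v)$-regular} if
\begin{align}
(\nu_0\otimes Q)(A\times B)&\le u\,\nu_0(A)&&\text{whenever }\nu_0(A)=\nu_0(B)\le\delta,\label{eq:U}\\
(\nu_0\otimes Q)(A\times B)&\ge v\,\delta&&\text{whenever }\nu_0(A)=\nu_0(B)=\delta.\label{eq:V}
\end{align}
These conditions do not involve $L$.
Part~(a) of the next lemma nevertheless controls the \emph{posterior} mass of a function on any set of small \emph{prior} measure.

\begin{lemma}\label{lem:small}
Let $Q$ be $(\delta,u,v)$-regular.
\begin{enumerate}[label=(\alph*)]
\item If $\nu_0(U)\le k\delta$ with $k\in\mathbb N$, then for all $g\in L^2(\nu)$,
\[
\int_U g^2a\,\rd\nu\le4\,\cE_M(g)+2ku\,\norm{g}_\nu^2 .
\]
\item If $\nu_0(D)=\delta$, then $D^*\defeq\{x: Q(x,D)<v\}$ satisfies $\nu_0(D^*)<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A\subseteq B$ and $0<\nu_0(A)\le\delta$.
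The $\nu_0$-average of $Q(\cdot,A)$ over $B$ is at most its average over a top set in $B$ of measure $\nu_0(A)$.
By \eqref{eq:U}, the latter is at most $u$.
Hence $(\nu_0\otimes Q)(A\times B)\le u\,\nu_0(B)$, by reversibility.
Splitting $U$ into $k$ pieces gives
\[
(\nu_0\otimes Q)\bigl((B\cap U)\times B\bigr)\le ku\,\nu_0(B)\qquad\text{for every }B.
\]
Put $G\defeq g^2L/Z$, take $B=\{G>t\}$ and integrate over $t>0$.
With $\omega\defeq Z^{-1}\min\{L(x),L(y)\}\,\nu_0\otimes Q$, we obtain
\[
\int_{U\times\XX}\min\{g(x)^2,g(y)^2\}\,\rd\omega
\le\int_{U\times\XX}\min\{G(x),G(y)\}\,\rd(\nu_0\otimes Q)\le ku\,\norm{g}_\nu^2 .
\]
The first marginal of $\omega$ is $a\nu$, and $\int(g(x)-g(y))^2\,\rd\omega=2\cE_M(g)$.
Thus (a) follows from the inequality $g(x)^2\le2(g(x)-g(y))^2+2\min\{g(x)^2,g(y)^2\}$.
For (b), a subset $A\subseteq D^*$ of measure $\delta$ would violate \eqref{eq:V} with $B=D$.
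\end{proof}

\begin{proposition}\label{prop:general}
Let $Q$ be $(\delta,u,v)$-regular and let $a_0\ge8u$.
For every $f\in L^2(\nu)$ there is $m\in\RR$ such that
\begin{equation}\label{eq:general}
\norm{f-m}_\nu^2\le\frac3v\,\cE_M(f)+2\int_{\{a<a_0\}}(f-m)^2\,\rd\nu .
\end{equation}
In particular, $\cE_M(f)\ge\frac v3\Var_\nu(f)$ if $\ua\ge8u$.
\end{proposition}

\begin{proof}
Let $D$ be a top set of $L$ in $\XX$ with $\nu_0(D)=2\delta$.
Choose $m$ and a partition $D=D_-\cup D_+$ into sets of prior measure $\delta$ such that $f\le m$ on $D_-$ and $f\ge m$ on $D_+$.
Put $g\defeq(f-m)_+$ and $U\defeq D_+\cup D_-^*$, so that $\nu_0(U)\le2\delta$.

Proposals into $D$ from outside $D$ are always accepted.
Therefore $M(x,D_-)\ge v$ for $x\notin U\cup D_-$.
Since $g$ vanishes on $D_-$,
\[
v\int_{\XX\setminus U}g^2\,\rd\nu\le\int g(x)^2M(x,D_-)\,\nu(\rd x)\le\cE_M(g).
\]
On $U$, Lemma~\ref{lem:small}(a) with $k=2$ gives
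\[
\int_{U\cap\{a\ge a_0\}}g^2\,\rd\nu\le\frac4{a_0}\cE_M(g)+\frac{4u}{a_0}\norm{g}_\nu^2\le\frac1{2v}\cE_M(g)+\frac12\norm{g}_\nu^2 .
\]
Together these yield $\norm{g}_\nu^2\le\frac3v\cE_M(g)+2\int_{\{a<a_0\}}g^2\,\rd\nu$.
The same holds for $(f-m)_-$, with $D_+$ and $D_-$ exchanged.
Add the two inequalities and use $\cE_M((f-m)_+)+\cE_M((f-m)_-)\le\cE_M(f)$.
\end{proof}

\subsection{The pCN and ESS kernels}

Now let $\XX=\HH$ be a separable Hilbert space and $\nu_0=\Nor(0,C)$, with $C$ non-degenerate and of trace class.
Throughout, $W\sim\nu_0$.
For $\theta\in\TT\defeq\RR/2\pi\mathbb Z$, let $Q_\theta(x,\cdot)$ be the law of $x\cos\theta+W\sin\theta$, and let $Q_\circ$ be the average of $Q_\theta$ over $\TT$.
The pCN kernel $K_s$ is the Metropolis kernel with proposal $Q_{\arcsin s}$.
We write $M_\circ$ for the Metropolis kernel with proposal $Q_\circ$, and $\ua_s$, $\ua_\circ$ for the two values of $\ua$.

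The ESS kernel $K_\circ$ can be described as follows.
Given angles $\vartheta_1,\vartheta_2,\ldots$, call $\vartheta_i$ \emph{visible} from $\theta$ if both lie in the same component of $\TT\setminus\{\vartheta_1,\ldots,\vartheta_{i-1}\}$.

\begin{mechanism}[ESS]
From a state $x$ with $L(x)>0$:
\begin{enumerate}[label=(\arabic*)]
\item Draw $W\sim\nu_0$ and $t$ uniformly from $(0,L(x))$, and put $S\defeq\{\theta:L(x\cos\theta+W\sin\theta)>t\}$;
\item Draw $\vartheta_1,\vartheta_2,\ldots$ independently and uniformly from $\TT$;
\item Return $x\cos\vartheta_i+W\sin\vartheta_i$ for the first $\vartheta_i\in S$ that is visible from $0$. If there is none, return $x$.
\end{enumerate}
\end{mechanism}

This is the algorithm of \citet{Murray}: the component of $0$ is the current bracket, and the next visible angle is uniform on it.
The next lemma is essentially known \citep{RS18,HTR}.
We include a proof because our $L$ may vanish and need not be semicontinuous.

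\begin{lemma}\label{lem:psd}
The kernels $K_s$ and $K_\circ$ are $\nu$-reversible and positive semi-definite, and $\cE_{K_\circ}\ge\cE_{M_\circ}$.
\end{lemma}

\begin{proof}
Rejection, or failure to terminate, contributes a non-negative multiplication operator.
The remaining part of $K_s$ has the bilinear form $Z^{-1}\int_0^\infty\langle f\one_{L>t},Q_{\arcsin s}(g\one_{L>t})\rangle_{\nu_0}\,\rd t$.
This is symmetric and positive semi-definite, because $Q_\theta$ multiplies Hermite polynomials of degree $k$ by $\cos^k\theta$.

For ESS, let $k_S(\theta',\theta)$ be the sum over $i\ge1$ of the probability that $\theta'$ and $\theta$ lie in the same component of $\TT\setminus\{\vartheta_1,\ldots,\vartheta_{i-1}\}$ and that no $\vartheta_j\in S$ with $j<i$ is visible from $\theta'$.
Given the angles, this event has the form $(\theta',\theta)\in\bigcup I\times I$ for certain disjoint arcs $I$.
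Thus $k_S$ is symmetric and positive semi-definite.
The returned angle has density $k_S(0,\theta)\one_S(\theta)$ with respect to $\rd\theta/2\pi$.
For independent $X,W\sim\nu_0$, the process $X_\theta\defeq X\cos\theta+W\sin\theta$ is stationary.
With $S_t\defeq\{\theta:L(X_\theta)>t\}$, the remaining part of $K_\circ$ therefore has the bilinear form
\[
\frac1Z\int_0^\infty\EE\int_{S_t}\int_{S_t}f(X_{\theta'})\,k_{S_t}(\theta',\theta)\,g(X_\theta)\,\frac{\rd\theta'}{2\pi}\frac{\rd\theta}{2\pi}\,\rd t ,
\]
which has both required properties.
Finally, the term $i=1$ shows that $K_\circ(x,\rd y)\ge\alpha(x,y)Q_\circ(x,\rd y)$.
\end{proof}

To verify regularity we use the following theorem of \citet{Borell}; see also \citet{MN}.
Let $\theta\in(0,\pi/2]$, and let $\xi,\eta$ be jointly normal standard variables with correlation $\cos\theta$.
Then
\begin{equation}\label{eq:Borell}
\nu_0(A)=F(p),\quad \nu_0(B)=F(q)\quad\Longrightarrow\quad(\nu_0\otimes Q_\theta)(A\times B)\le\PP(\xi\le p,\ \eta\le q).
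\end{equation}
The statement passes from finite to infinite dimensions on approximating $A$ and $B$ by cylinder sets.
The bivariate normal estimates in the next proof are standard.

\begin{lemma}\label{lem:regular}
Let $\tau>0$, $\delta\defeq F(-\tau)$ and $\theta\in(0,\pi/2]$.
Then $Q_\theta$ is $(\delta,u,v)$-regular with
\[
u=2F\bigl(-\tau\tan\tfrac\theta2\bigr),\qquad v=(1-\cos\theta)\,F\bigl(-\tau\cot\tfrac\theta2\bigr),
\]
and $Q_\circ$ is $\bigl(\delta,\frac9{8\tau},\frac16F(-\sqrt3\,\tau)\bigr)$-regular.
\end{lemma}

\begin{proof}
Put $\gamma\defeq\cot(\theta/2)\ge1$.
Differentiation in $r$ shows that
\begin{align*}
\PP(\xi\le-r,\ \eta\le-r)&=2\int_r^\infty F'(t)F(-t/\gamma)\,\rd t,\\
\PP(\xi\le-r,\ \eta\ge r)&=2\int_r^\infty F'(t)F(-\gamma t)\,\rd t .
\end{align*}
For $r\ge\tau$ the first quantity is at most $uF(-r)$, so \eqref{eq:Borell} gives \eqref{eq:U}.
Applied to $A$ and $\HH\setminus B$, \eqref{eq:Borell} bounds the left-hand side of \eqref{eq:V} below by the second quantity at $r=\tau$.
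Since $h(\gamma t)\le\gamma h(t)$ for $t>0$,
\[
-\frac{\rd}{\rd t}\bigl[F(-t)F(-\gamma t)\bigr]\le(1+\gamma^2)F'(t)F(-\gamma t).
\]
Integrating, and using $2/(1+\gamma^2)=1-\cos\theta$, proves \eqref{eq:V}.

The same constants serve for the angles $-\theta$ and $\pi\pm\theta$, in the latter cases after replacing $B$ by $-B$.
For $Q_\circ$ we may thus average $u$ and $v$ over $(0,\pi/2)$.
The average of $u$ is at most $\frac4\pi\int_0^\infty F(-\tau\theta/2)\,\rd\theta=8/(\pi\sqrt{2\pi}\,\tau)<9/(8\tau)$.
For $v$ it suffices to retain $\theta\in[\pi/3,\pi/2]$.
\end{proof}

\begin{theorem}\label{thm:H}
For every likelihood $L$ with $0<Z<\infty$ and every $s\in(0,1]$,
\begin{equation}\label{eq:bounds}
\Psi_s(\ua_s/48)\le\gap_\nu(K_s)\le\ua_s,\qquad\qquad
\gap_\nu(K_\circ)\ge\tfrac1{18}F(-16/\ua_\circ).
\end{equation}
\end{theorem}

\begin{proof}
For the upper bound, take $B\subseteq\{a<\ua_s+\eps\}$ of small positive $\nu$-measure.
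Then $\cE_{K_s}(\one_B)/\Var_\nu(\one_B)\le(\ua_s+\eps)/(1-\nu(B))$.

The lower bounds are read as zero if $\ua_s=0$ or $\ua_\circ=0$, respectively.
Otherwise we apply Proposition~\ref{prop:general}.
For pCN we have $\cot(\theta/2)=\sqrt\kappa$, and the choice $\tau=-\sqrt\kappa\,F^{-1}(\ua_s/16)$ gives $u=\ua_s/8$.
By \eqref{eq:Psiprop},
\[
\frac v3=\frac{2\,\Psi_s(\ua_s/16)}{3(1+\kappa)}\ge3^{-\kappa}\,\Psi_s(\ua_s/16)\ge\Psi_s(\ua_s/48).
\]
For ESS, take $\tau=9/\ua_\circ$ and use Lemma~\ref{lem:psd} and $9\sqrt3<16$.
\end{proof}

The criterion is often easy to check.
Let $\lambda_1\ge\lambda_2\ge\cdots>0$ be the eigenvalues of $C$.
The \emph{$d$-dimensional truncation} of the problem is obtained by restricting $\Phi$ to the span of the first $d$ eigenvectors, with prior covariance $C_d\defeq\operatorname{diag}(\lambda_1,\ldots,\lambda_d)$.

\begin{corollary}\label{cor:H}
Let $\Phi\colon\HH\to\RR$ be bounded on bounded sets, with $Z<\infty$ on $\HH$ and for all truncations.
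Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\Phi$ is quasiconvex and bounded below;
\item there are $\rho_0\in[0,1)$ and $r,R,c>0$ such that $\Phi(y)\le\Phi(x)+c$ whenever $\norm x>R$ and $\norm{y-\rho_0x}\le r\norm x$.
\end{enumerate}
Then the gaps of ESS on $\HH$ and for all truncations have a common positive lower bound.
The same holds for pCN, with any fixed $s$ in case (a) and with $\rho=\rho_0$ in case (b).
\end{corollary}

\begin{proof}
Fix $b$ such that $\PP(\norm W\le b)\ge1/2$ in all dimensions, and work on this event.
In case (a), a proposal with $\theta\in(0,\pi/2]$ is a convex combination of $x$ and $W\cot(\theta/2)$.
It therefore increases $\Phi$ by a bounded amount, uniformly for $\theta$ bounded away from $0$.
In case (b), consider the angles with $|\cos\theta-\rho_0|\le r/2$.
If $\norm x>\max\{R,2b/r\}$, the increase is at most $c$.
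Otherwise $x$ and the proposal lie in a fixed ball.
In both cases Theorem~\ref{thm:H} applies.
\end{proof}

For pCN, case (a) is the setting of \citet{KimRao}.
Case (b) contains the tail condition of \citet{Hairer}, as quoted in \citet[Theorem~3.9]{Lie}, and requires no continuity.
With $\rho_0=0$ it is a dimension-free form of the condition of \citet{NRS}.

\section{Spectral gaps on the sphere}\label{sec:S}

Let $d\ge2$, let $\nu_0=\Nor(0,C)$ on $\RR^d$, and let $\Pi(x)\defeq x/\norm x$ for $x\neq0$.
The ACG prior is $\mu_0\defeq\Pi_\sharp\nu_0$, and the target is $\mu\defeq Z^{-1}L\mu_0$ for some $L\colon\Sph^{d-1}\to[0,\infty)$ with $0<Z<\infty$.
We extend $L$ by $L(x)\defeq L(\Pi x)$, which defines a target $\nu$ on $\RR^d$ with $\Pi_\sharp\nu=\mu$.

The \emph{reprojection} $\KK$ of a kernel $K$ on $\RR^d$ moves from $\xx\in\Sph^{d-1}$ to $\Pi(Y)$, where
\[
R^2\,\xx^\top C^{-1}\xx\sim\chi^2_d,\quad R>0,\qquad Y\sim K(R\xx,\cdot).
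\]
Here $R\xx$ has the conditional law of $X$ given $\Pi X=\xx$, both for $X\sim\nu_0$ and for $X\sim\nu$ \citep[Propositions~3.4 and~3.5]{Lie}.
Consequently,
\begin{equation}\label{eq:push}
\mu_0\otimes\QQ_\theta=(\Pi\times\Pi)_\sharp(\nu_0\otimes Q_\theta),\qquad
\mu\otimes\KK=(\Pi\times\Pi)_\sharp(\nu\otimes K).
\end{equation}
Thus $\KK_s$ and $\KK_\circ$ are reversible and positive semi-definite, and their gaps are at least those of $K_s$ and $K_\circ$.
Moreover, $\KK_s$ and $\bar M_\circ$ are the Metropolis kernels on the sphere with proposals $\QQ_{\arcsin s}$ and $\QQ_\circ$.
From now on $\ua_s$ and $\ua_\circ$ refer to these two kernels, so the acceptance probability is averaged over $R$.

\subsection{Geometric and uniform ergodicity}

We can now state our main result.
No relation between the problems in different dimensions is assumed.

\begin{theorem}\label{thm:main}
For every $d\ge2$, every positive-definite $C$ and every $L$,
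\[
\Psi_s(\ua_s/48)\le\gap_\mu(\KK_s)\le\ua_s,\qquad\qquad
\gap_\mu(\KK_\circ)\ge\tfrac1{18}F(-16/\ua_\circ).
\]
For fixed $s\in(0,1]$ and any family of such problems indexed by $d$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\inf_d\ua_s^{(d)}>0$;
\item $\inf_d\gap_{\mu^{(d)}}(\KK_s^{(d)})>0$;
\item there are $c_1,c_2>0$ such that, for all $d$ and $n$ and for $\mu^{(d)}$-almost every $\xx$,
\[
\bigl\Vert(\KK_s^{(d)})^n(\xx,\cdot)-\mu^{(d)}\bigr\Vert_\TV\le c_1\,d\,\e^{-c_2n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The measure $\mu_0$ is atomless.
By \eqref{eq:push}, $\QQ_\theta$ and $\QQ_\circ$ are regular with the constants of Lemma~\ref{lem:regular}, and $\cE_{\KK_\circ}\ge\cE_{\bar M_\circ}$.
The proof of Theorem~\ref{thm:H} therefore gives the stated bounds, and with them the equivalence of (a) and (b).
The distance in (c) is at least $(1-a(\xx))^n$, so (c) implies (a).

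It remains to deduce (c) from (a).
We use relative entropy with respect to the prior as a Lyapunov function on measures, in an argument modelled on \citet{HM}.
Fix $a_0\in(0,1)$ with $\ua_s^{(d)}\ge a_0$ for all $d$.
All constants below depend only on $a_0$ and $s$.
Write $\KK$ and $\QQ$ for the sampler and its proposal.
Since $\QQ(\xx,\cdot)\ll\mu_0$, the set $\Sph_+\defeq\{L>0,\ a\ge a_0\}$ is absorbing, and it has full $\mu$-measure.
Let $\xi$ range over the probability measures on $\Sph_+$ whose relative entropy $H(\xi)$ with respect to $\mu_0$ is finite.
We use two standard facts:
\begin{gather}
H(\xi)\le pH(\xi')+(1-p)H(\xi'')\le H(\xi)+\log2\qquad\text{if }\xi=p\xi'+(1-p)\xi'',\label{eq:mix}\\
\xi(A)\,\log(1/\mu_0(A))\le H(\xi)+\log2 .\label{eq:ent}
\end{gather}

\emph{Step 1: drift.}
Let $J(\xx,\rd\yy)\defeq\alpha(\xx,\yy)\QQ(\xx,\rd\yy)/a(\xx)$ be the law of an accepted proposal.
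Since $J\le\QQ/a_0$, the entropy of $\xi\otimes J$ relative to $\mu_0\otimes\QQ$ is at most $H(\xi)+\log(1/a_0)$.
The hypercontractive inequality of \citet{Nelson}, transferred by \eqref{eq:push}, states that
\[
\int f(\xx)g(\yy)\,\rd(\mu_0\otimes\QQ)\le\norm f_{L^{1+\rho}(\mu_0)}\norm g_{L^{1+\rho}(\mu_0)} .
\]
We pass to its usual entropic dual.
Take $f=\e^{\varphi/(1+\rho)}$ and $g=\e^{\psi/(1+\rho)}$ with $\varphi,\psi$ bounded.
The variational formula for entropy gives
\[
\bigl[\xi(\varphi)-\log\mu_0(\e^\varphi)\bigr]+\bigl[\xi J(\psi)-\log\mu_0(\e^\psi)\bigr]\le(1+\rho)\bigl(H(\xi)+\log(1/a_0)\bigr).
\]
Taking suprema, we find $H(\xi J)\le\rho H(\xi)+2\log(1/a_0)$.

Now $\KK=a_0J+(1-a_0)K'$, where $K'$ either applies $J$ or stays put, with state-dependent probabilities.
Split $\xi$ according to these probabilities.
Both inequalities in \eqref{eq:mix} then give $H(\xi K')\le H(\xi)+b$, where $b\defeq\log(2/a_0^2)$.
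Hence
\[
H(\xi\KK)\le(1-\eta)H(\xi)+b,\qquad\eta\defeq a_0(1-\rho).
\]

\emph{Step 2: a component with bounded density.}
Let $H(\xi)\le H_0\defeq2b/\eta$.
Choose $\tau$ in Lemma~\ref{lem:regular} so large that $u\le a_0/4$ and $\log(1/(2\delta))\ge2(H_0+\log2)$.
Let $D$ be a top set of $L$ with $\mu_0(D)=\delta$.
Lemma~\ref{lem:small}(a) with $g=1$ gives $\mu(D)\le1/2$.
So $L\ge Z/2$ on $D$, that is, $\mu_0\le2\mu$ on $D$.

By \eqref{eq:ent} we have $\xi(D\cup D^*)\le1/2$, and therefore $\xi\KK(D)\ge v/2$.
The set where $\rd(\xi\KK)/\rd\mu_0>T$ has prior measure at most $1/T$.
By \eqref{eq:ent} again, its $\xi\KK$-measure is at most $p\defeq v/4$ for a large constant $T$.
We can thus write $\xi\KK=p\xi'+(1-p)\xi''$ with probability measures $\xi',\xi''$ such that $p\xi'\le2T\mu$.

\emph{Step 3: contraction.}
Fix a set $A$ and put
\[
f_n\defeq\KK^n\one_A-\mu(A),\qquad
\eps\defeq\frac{p}{2(H_0+b+\log2)},\qquad
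N_n\defeq\sup_\xi\frac{|\xi(f_n)|}{1+\eps H(\xi)}\le1 .
\]
If $H(\xi)>H_0$, then $H(\xi\KK)\le(1-\eta/2)H(\xi)$, and so
\[
\frac{|\xi(f_{n+1})|}{1+\eps H(\xi)}\le\frac{1+\eps(1-\eta/2)H_0}{1+\eps H_0}\,N_n .
\]
If $H(\xi)\le H_0$, then Step~2 and \eqref{eq:mix} give
\[
|\xi(f_{n+1})|\le2T\norm{f_n}_\mu+(1-p)\bigl(1+\eps H(\xi'')\bigr)N_n\le2T\bigl(1-\Psi_s(a_0/48)\bigr)^n+(1-p/2)N_n .
\]
It follows that $N_n$ decays exponentially, uniformly in $A$.
That is, for constants $c,c'>0$,
\begin{equation}\label{eq:entmix}
\norm{\xi\KK^n-\mu}_\TV\le c\,(1+H(\xi))\,\e^{-c'n}.
\end{equation}

\emph{Step 4: starting from a point.}
The entropy of $\Nor(\rho x,s^2C)$ relative to $\nu_0$ is $\frac12\rho^2(x^\top C^{-1}x-d)+d\log(1/s)$.
Averaging over $x=R\xx$ and projecting gives $H(\QQ(\xx,\cdot))\le d\log(1/s)$.
For $\xx\in\Sph_+$ we have $a_0J(\xx,\cdot)\le\QQ(\xx,\cdot)$, so \eqref{eq:mix} yields $a_0H(J(\xx,\cdot))\le d\log(1/s)+\log2$.
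Conditioning on the time of the first acceptance,
\[
\norm{\KK^n(\xx,\cdot)-\mu}_\TV\le(1-a_0)^n+\sum_{k=1}^n(1-a_0)^{k-1}\norm{J(\xx,\cdot)\KK^{n-k}-\mu}_\TV .
\]
Together with \eqref{eq:entmix}, this proves (c).
\end{proof}

\begin{remark}
Part (c) gives mixing in $O(\log d)$ steps, whereas the uniform ergodicity result of \citet[Theorem~3.7]{Lie} has a rate that degenerates with $d$.
For $s<1$ the order $\log d$ cannot be improved, even if $L\equiv1$ and $C=I$.
In that case, let $U_n\defeq\langle\bar X_0,\bar X_n\rangle$ along the chain, and let $Y=\rho R\bar X_n+sW$ be the next proposal. Then
\[
\sqrt d\,(U_{n+1}-\rho U_n)=(\sqrt d-\norm Y)\,U_{n+1}+\rho\,(R-\sqrt d)\,U_n+s\langle\bar X_0,W\rangle .
\]
Both $R$ and $\norm Y$ are $\chi_d$-distributed, so the right-hand side has $L^2$-norm at most $4$.
Hence $U_n=\rho^n+O(d^{-1/2})$ in $L^2$, uniformly in $n$, whereas $\norm{\langle\bar X_0,\cdot\rangle}_\mu=d^{-1/2}$.
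The total variation distance therefore tends to one whenever $\rho^n\sqrt d\to\infty$.
\end{remark}

\subsection{Elliptical slice sampling with unbounded potentials}

For bounded potentials, Theorem~\ref{thm:main} answers the question of \citet{Lie} about ESS.
The Holley--Stroock comparison gives a better constant in that case.
The eigenvalues of $Q_\circ$ on non-constant Hermite polynomials are at most $1/2$, and $\Var_\nu\le Z^{-1}(\sup L)\Var_{\nu_0}$.
Since $\cE_{K_\circ}\ge Z^{-1}(\inf L)\,\cE_{Q_\circ}$, we get $\gap_\mu(\KK_\circ)\ge\frac12\inf L/\sup L$.

So far only the first angle tried by ESS has been used.
The shrinkage procedure lets us go further.
Let $\Gamma\ge1$ and $\beta>0$.
Borrowing a notion from \citet{KM}, we call $L$ \emph{$(\Gamma,\beta)$-good} if
\begin{equation}\label{eq:good}
\bigl|\{\yy\in I:L(\yy)<\eps L(\xx)\}\bigr|\le\Gamma\eps^\beta|I|
\end{equation}
for every arc $I$ of a great circle, every $\xx\in I$ and every $\eps\in(0,1]$.
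Here $|\cdot|$ denotes length.

Likelihoods with a bounded potential are good with $\Gamma=\sup L/\inf L$ and $\beta=1$.
Polynomials are also good.
Indeed, the Tur\'an--Nazarov inequality \citep{Nazarov} states that $\sup_I|p|\le(\Gamma_0|I|/|E|)^{2m}\sup_E|p|$ for every trigonometric polynomial $p$ of degree at most $m$, every interval $I$ and every $E\subseteq I$ of positive length, where $\Gamma_0$ is absolute.
So every polynomial of degree at most $m$ that is non-negative on the sphere is $(\Gamma_0,1/(2m))$-good, whatever its coefficients.

\begin{theorem}\label{thm:good}
Let $\lambda_1\ge\lambda_2\ge\cdots>0$ be summable.
There is $c>0$, depending only on this sequence, $\Gamma$ and $\beta$, such that $\gap_\mu(\KK_\circ)\ge c$ for every $d\ge2$ and every $(\Gamma,\beta)$-good likelihood on $\Sph^{d-1}$, with prior parameter $C_d=\operatorname{diag}(\lambda_1,\ldots,\lambda_d)$.
\end{theorem}

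\begin{proof}
We work with $K_\circ$ on $\RR^d$.
We show that the first angle is accepted often enough away from the origin, and that near the origin the norm is much more likely to grow than to shrink.

Fix $x\ne0$ with $L(x)>0$.
Put $y_\theta\defeq x\cos\theta+W\sin\theta$, let $W^\perp$ be the component of $W$ orthogonal to $x$, and let $\sigma\defeq\norm{W^\perp}/\norm W$.
Projecting onto $x^\perp$ and onto the orthogonal complement of $W$ shows that
\begin{equation}\label{eq:lower}
\norm{y_\theta}\ge\max\bigl\{|\sin\theta|\,\norm{W^\perp},\ |\cos\theta|\,\sigma\norm x\bigr\}.
\end{equation}
By interlacing, the $j$th eigenvalue of the covariance of $W^\perp$ is at least $\lambda_{j+1}$ for $j<d$. Hence
\begin{equation}\label{eq:ball}
\PP(\norm{W^\perp}\le t)\le\bigl(t/\sqrt{\lambda_{k+1}}\bigr)^k\qquad\text{for }1\le k<d .
\end{equation}
All moments of $\norm W$ are bounded uniformly in $d$.
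We can thus fix $b\ge1$ such that the event $\mathcal G\defeq\{b^{-1}\le\norm{W^\perp}\le\norm W\le b\}$ has probability at least $1/2$ for all $x$ and $d$.

The point $\Pi(y_\theta)$ traverses a great circle with speed $\norm x\norm{W^\perp}/\norm{y_\theta}^2$.
Suppose that $\norm{y_\theta}$ varies by a factor of at most $\Lambda$ on an interval $[0,\theta_0]\subseteq[0,1]$.
Then \eqref{eq:good} implies
\begin{equation}\label{eq:angles}
\bigl|\{\theta\in[0,\theta_0]:L(y_\theta)<\eps L(x)\}\bigr|\le\Gamma\Lambda^2\eps^\beta\theta_0 .
\end{equation}

\emph{Step 1: away from the origin.}
Let $r\in(0,1]$ and $\norm x\ge r$.
On $\mathcal G$, \eqref{eq:angles} applies with $\theta_0=r/(4b)$ and $\Lambda=2$.
Taking $\eps=(8\Gamma)^{-1/\beta}$, we see that $M_\circ$ accepts at $x$ with probability at least
\[
a_0(r)\defeq\frac{r\,(8\Gamma)^{-1/\beta}}{32\pi b}.
\]

Fix an integer $k>4/\beta$.
If $d\le k$, then the lifted radius satisfies $R^2\ge\lambda_k\chi^2_d$, so $\ua_\circ\ge a_0(1)\,\PP(\lambda_k\chi_2^2\ge1)$.
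Theorem~\ref{thm:main} then gives the claim.
From now on let $d>k$.

\emph{Step 2: outward moves.}
Let $T>1$, $r\defeq1/(4bT)$ and $\norm x<r$.
Put $\eta\defeq2bT\norm x<1/2$.
On $\mathcal G$ and for $\theta\in[0,2\eta]$, we have $\norm x/(2b^2)\le\norm{y_\theta}\le5b^2T\norm x$.
Apply \eqref{eq:angles} with $\Lambda=10b^4T$ and $\eps=(4\Gamma\Lambda^2)^{-1/\beta}$.
With probability at least $\eps/2$, both $\mathcal G$ and $t<\eps L(x)$ occur, and then $|S\cap[\eta,2\eta]|\ge\eta/2$.

Given this, consider the first $\vartheta_i$ that falls in $[-\eta,2\eta]\cup[\pi-\eta,\pi+\eta]$.
With probability at least $1/10$ it lies in $S\cap[\eta,2\eta]$.
It is then visible from $0$, so ESS returns this angle or an earlier one.
In either case the returned angle has $|\sin\theta|\ge\eta/2$.
By \eqref{eq:lower},
\[
K_\circ\bigl(x,\{y:\norm y\ge T\norm x\}\bigr)\ge p\defeq\eps/20=c'T^{-2/\beta},
\]
where $c'>0$ does not depend on $T$.

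\emph{Step 3: inward moves.}
From any $x$, a move to a point $y$ with $\norm y<r$ and $\norm y\le\norm x/T$ requires, by \eqref{eq:lower}, that $\norm{W^\perp}\le\sqrt2\,r$ or $\sigma\le\sqrt2/T$.
Either condition forces $\norm{W^\perp}\le\sqrt{2/T}$ or $\norm W\ge\sqrt T$.
By \eqref{eq:ball} and Markov's inequality, such a move has probability at most $q\defeq c''T^{-k/2}$.
Since $k/2>2/\beta$, we can fix $T$ such that $q\le p/8$.

\emph{Step 4: conclusion.}
Integrate $g(x)^2\le2(g(x)-g(y))^2+2g(y)^2$ against $\nu\otimes K_\circ$ over the set $\{\norm x<r,\ \norm y\ge T\norm x\}$.
By Steps~2 and~3 and reversibility,
\[
p\int_{\{\norm x<r\}}g^2\,\rd\nu\le4\,\cE_{K_\circ}(g)+2q\,\norm g_\nu^2\qquad\text{for all }g\in L^2(\nu).
\]
Now apply \eqref{eq:general} to $M_\circ$, with $a_0=a_0(r)$ and $v=\frac16F(-16/a_0)$.
By Step~1 and Lemma~\ref{lem:psd},
\[
\norm{f-m}_\nu^2\le\Bigl(\frac3v+\frac8p\Bigr)\cE_{K_\circ}(f)+\frac12\norm{f-m}_\nu^2 .
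\]
Hence $\gap_\mu(\KK_\circ)\ge\gap_\nu(K_\circ)\ge(6/v+16/p)^{-1}$.
\end{proof}

\subsection{Optimality}

Let $G_s(a)$ be the infimum of $\gap_\mu(\KK_s)$ over all $d$, $C$ and $L$ with $\ua_s\ge a$.
Define $G_\circ(a)$ in the same way for ESS.
We write $\asymp$ if the ratio of the two sides stays between positive constants.

\begin{theorem}\label{thm:opt}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For all $s\in(0,1]$ and $0<a<1/2$, we have $\Psi_s(a/48)\le G_s(a)\le2\Psi_s(a)$.
\item For fixed $a$ and as $s\to0$, we have $\log(1/G_s(a))\asymp s^{-4}$ if $0<a<1/2$, and $\log(1/G_s(a))\asymp s^{-2}$ if $1/2<a<1$.
\item As $a\to0$, we have $\log(1/G_\circ(a))\asymp a^{-2}$.
\item For every $s\in(0,1]$ there is a sequence of targets along which $\gap_\mu(\KK_s)$ is bounded away from zero and $\gap_\mu(\KK_\circ)\to0$.
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{app:examples} and~\ref{app:half}.
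By \eqref{eq:Psiprop}, part (a) gives $\Psi_s(a/48)\le G_s(a)\le\Psi_s(2a)$ for $a\le1/4$, uniformly in $s$.
In particular, the exponent $\kappa^2$ is exact.
Part (d) concerns the suggestion in the closing remarks of \citet{Lie} that ESS might inherit its gap from pCN.
It shows that no such comparison with a single step size holds for all targets.

\section{Illustration: Bayesian density estimation}\label{sec:density}

We revisit the problem of \citet[Section~4.2]{Lie}, in which the square root of a probability density on $[0,1]$ is inferred from data $t_1,\ldots,t_n\in[0,1]$, $n\ge1$.
Let $\phi_1\equiv1$ and $\phi_i(t)=\sqrt2\cos(\pi(i-1)t)$ for $i>1$.
The likelihood on $\Sph^{d-1}$ and the prior eigenvalues are
\[
L(\xx)=\prod_{j=1}^n\ell_j(\xx)^2,\qquad\ell_j(x)\defeq\sum_{i=1}^dx_i\phi_i(t_j),\qquad
\lambda_i=\frac{0.25}{0.1+\pi^2(i-1)^2}.
\]
That paper describes the potential as bounded, but this is not so.
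It is infinite where some $\ell_j$ vanishes, and the proof below shows that its infimum tends to $-\infty$ as $d\to\infty$.
The two samplers react differently to this.

\begin{theorem}\label{thm:density}
For every data set, $\inf_{d\ge2}\gap_{\mu^{(d)}}(\KK^{(d)}_\circ)>0$.
On the other hand, there is $c<\infty$ such that, for all sufficiently large $d$ and all $s\in(0,1]$,
\[
\gap_{\mu^{(d)}}(\KK_s^{(d)})\le c\min\bigl\{s^2,(s^2d)^{-n}\bigr\}\le c\,d^{-n/(n+1)}.
\]
\end{theorem}

\begin{proof}
The likelihood is a polynomial of degree $2n$, so Theorem~\ref{thm:good} gives the first claim.
Below, constants do not depend on $d$ or $s$.
The variables $\ell_j(W)$ are Gaussian with variance at most $2\sum_i\lambda_i$.
By \eqref{eq:ball}, any fixed negative moment of $\norm{W^\perp}$, and hence of $\norm W$, is bounded for large $d$.

Let $v_j\in\RR^d$ have entries $\phi_i(t_j)$ for $i>d/2$ and zero entries otherwise.
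Then
\[
\langle v_j,v_k\rangle=\sum_{d/2<i\le d}\bigl[\cos(\pi(i-1)(t_j-t_k))+\cos(\pi(i-1)(t_j+t_k))\bigr].
\]
Summing the cosines shows that this is at least $-O(1)$, and at least $d/2-O(1)$ if $j=k$.
Thus $z\defeq\sum_kv_k$ satisfies $\ell_j(z)>d/4$ for large $d$, while $\norm z\le n\sqrt{2d}$.
For a suitable $c'>0$, the open set
\[
O\defeq\bigl\{\xx:L(\xx)>c'd^n,\ \xx^\top C_d^{-1}\xx>c'd^2\bigr\}
\]
therefore contains $\Pi(z)$, and so $\mu(O)>0$.

For $\xx\in O$ we have $\ell_j(R\xx)^2\le2dR^2\le2\chi_d^2/(c'd)$, which has bounded moments.
The proposal $Y=\rho R\xx+sW$ satisfies $\norm Y\ge s\norm{W^\perp}$.
Since $L(Y)=\norm Y^{-2n}\prod_j\ell_j(Y)^2$, H\"older's inequality gives $\EE L(Y)\le cs^{-2n}$.
Hence $a(\xx)\le\EE L(Y)/L(\xx)\le c(s^2d)^{-n}$ on $O$.
By Theorem~\ref{thm:main}, the gap obeys the same bound.

For the bound $cs^2$ we may assume $s<1$.
Take $f(\xx)=\xx_1$, which is centred by antipodal symmetry.
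Let $X\sim\nu_0$ and $Y=\rho X+sW\sim\nu_0$.
Then $\norm{\Pi X-\Pi Y}\le2s\norm W/\norm Y$, and H\"older's inequality gives
\[
Z\,\cE_{\KK_s}(f)\le2s^2\,\EE\bigl[L(Y)\norm W^2\norm Y^{-2}\bigr]\le cs^2 .
\]
Moreover, $Z\Var_\mu(f)=\EE[L(X)X_1^2/\norm X^2]$.
If $X$ is obtained by truncating one infinite Gaussian sequence, the integrand converges almost surely to a positive limit.
By Fatou's lemma, the expectation is bounded away from zero for large $d$.
\end{proof}

\begin{remark}
The estimate on $O$ holds for every angle $\theta$, with $s=|\sin\theta|$.
So $\ua_\circ\to0$ in this example, and it is the shrinkage procedure that keeps the gap of ESS open.
Theorem~\ref{thm:density} does not contradict the experiments of \citet{Lie}, in which both samplers look dimension independent.
A spectral gap is sensitive to traps of very small posterior mass, which a simulation need never visit.
\end{remark}

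\section{Closing remarks}\label{sec:closing}

For pCN and reprojected pCN, the classical necessary condition for a spectral gap is also sufficient, with a bound that depends on neither the target nor the dimension.
On the sphere it also yields logarithmic mixing times.
For ESS the same condition is sufficient but not necessary, and neither sampler dominates the other.

Three questions are not settled here.
We have no comparably simple necessary and sufficient condition for ESS.
Theorem~\ref{thm:opt}(b) omits the critical value $a=1/2$, and its constants are not uniform in $a$.
Finally, our bounds describe the worst target with a given acceptance probability and are numerically very small.
Useful constants for a particular posterior will require further structure, such as the convexity used by \citet{Andrieu}.

\appendix

\section{Extremal examples}\label{app:examples}

We construct the examples required for Theorem~\ref{thm:opt}.
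The matching lower bounds come from Theorem~\ref{thm:main}, except for the case $a>1/2$ of part (b), which is treated in Appendix~\ref{app:half}.

Take $C=I$ and write $z_i\defeq\sqrt d\,\xx_i$.
With $y_\theta\defeq R\xx\cos\theta+W\sin\theta$, the corresponding coordinates of $\Pi(y_\theta)$ are
\[
z_i(\theta)=\zeta_\theta\,(\zeta z_i\cos\theta+W_i\sin\theta),\qquad\zeta\defeq R/\sqrt d,\quad\zeta_\theta\defeq\sqrt d/\norm{y_\theta}.
\]
The law of $|\zeta-1|+\sup_\theta|\zeta_\theta-1|$ does not depend on $\xx$, and this variable tends to zero in probability as $d\to\infty$.
If $\xx\sim\mu_0$, then the $\zeta z_i$ are independent standard normal variables, independent of $W$.
In particular, for $\theta=\arcsin s$, the pair $(z_1,z_1(\theta))$ then converges in law to a standard normal pair $(\xi,\eta)$ with correlation $\rho$.
In each example we first let $d\to\infty$ with all other parameters fixed.

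\paragraph{Part (a), and part (b) for $a<1/2$.}
Let $L=\one\{|z_1|>r\}$ with $r>0$.
By monotonicity in $z_1$ and symmetry,
\[
\liminf_d\ua_s\ge\PP(\rho r+sW_1>r)=F(-r/\sqrt\kappa).
\]
The test function $\sign z_1$ has variance one, so
\[
\limsup_d\gap_\mu(\KK_s)\le\frac{2\,\PP(\xi>r,\ \eta<-r)}{F(-r)}\le2F\Bigl(-\frac{(1+\rho)r}s\Bigr)=2F(-r\sqrt\kappa).
\]
Letting $r$ increase to $-\sqrt\kappa\,F^{-1}(a)$ proves (a).
Since $\kappa\sim4/s^2$ as $s\to0$, the first half of (b) follows.

\paragraph{Part (b) for $a>1/2$.}
Put $c\defeq(1-a)/2$ and $m\defeq c/s$, with $s$ so small that $m\ge1$.
Let $L=\exp(m\min\{|z_1|,m\})$.
A proposal decreases $\log L$ by at most $m((1-\rho)m+s|W_1|)$, up to an error that vanishes in probability uniformly in $\xx$.
Since $1-\rho\le s^2$ and $\e^{-t}\ge1-t$, we get $\liminf_d\ua_s\ge1-c^2-c>a$.
Furthermore,
\[
\lim_dZ\ge2\int_0^m\e^{mt}F'(t)\,\rd t\ge\tfrac12\e^{m^2/2}.
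\]
If $\xi$ and $\eta$ have opposite signs, then $\min\{|\xi|,|\eta|\}\le|\xi-\eta|/2$.
The Gaussian variable $m(\xi-\eta)/2$ has variance at most $c^2/2$, so $\EE\,\e^{m|\xi-\eta|/2}\le3$.
The test function $\sign z_1$ now gives $G_s(a)\le12\exp(-c^2/(2s^2))$.

\paragraph{Part (c).}
Let $L=\one\{\max(z_1,z_2)>r\}$ with $r\ge1$.
For $0<\theta\le1/r$ we have $r\tan(\theta/2)<1$, so $r\cos\theta+W_i\sin\theta>r$ whenever $W_i>1$.
Hence $\liminf_d\ua_\circ\ge F(-1)/(2\pi r)>1/(40r)$.

The function $f=\one\{z_1>r\}-\one\{z_2>r\}$ is centred, and its limiting variance is at least $1/2$.
An ESS step changes $f$ only if the ellipse meets both $\{z_1>r\}$ and $\{z_2>r\}$.
The maximum over $\theta$ of $X_2\cos\theta+W_2\sin\theta$, for independent standard normal $X_2,W_2$, exceeds $r$ with probability $\e^{-r^2/2}$.
So, under the prior, the probability of starting in one of the two sets with an ellipse that meets the other is asymptotically at most $2F(-r)\e^{-r^2/2}$.
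Since $\lim_dZ\ge F(-r)$, we obtain $\limsup_d\gap_\mu(\KK_\circ)\le8\e^{-r^2/2}$.
Thus $G_\circ(a)\le8\exp(-1/(3200a^2))$ for $a\le1/40$.

\paragraph{Part (d).}
Let $L=\one\{z_1\in B\}$, where $B\defeq\bigcup_{k\ge0}(\rho^kr-1,\rho^kr+1)$, $0^0\defeq1$, and $r$ is large.
A pCN proposal can move from each of these intervals into the next, so $\liminf_d\ua_s\ge\PP(s|W_1|<1-\rho)$.
By Theorem~\ref{thm:main}, the pCN gap has a positive lower bound that does not depend on $r$.

The set $E\defeq\{|z_1-r|<1\}$ has $\mu(E)\le1/2$ for large $r$ and $d$.
Put $B'\defeq\bigcup_{k\ge1}(\rho^kr-2,\rho^kr+2)$, a subset of $(-2,\rho r+2)$ of length $O(\log r)$.
Outside an event whose probability vanishes as $d\to\infty$, uniformly over $\xx\in E$, ESS can leave $E$ only through an angle in
\[
A\defeq\{\theta:z_1\cos\theta+W_1\sin\theta\in B'\}.
\]
Suppose that $|W_1|\le\sqrt r$.
For large $r$, we have $|\sin\theta|\ge s/2$ on $A$, and the derivative of $z_1\cos\theta+W_1\sin\theta$ has modulus at least $sr/4$ there.
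So $|A|=O(r^{-1}\log r)$.
For $|\theta|\le\pi$, the density in the proof of Lemma~\ref{lem:psd} satisfies
\[
k_S(0,\theta)\le2\sum_{i\ge0}\Bigl(1-\frac{|\theta|}{2\pi}\Bigr)^i=\frac{4\pi}{|\theta|},
\]
because one of the two arcs between $0$ and $\theta$ must contain no earlier angle.
The test function $\one_E$ therefore gives $\limsup_d\gap_\mu(\KK_\circ)=O(r^{-1}\log r)$.
Let $r\to\infty$, with $d=d(r)$ growing fast enough.\qed

\section{Acceptance probabilities above one half}\label{app:half}

The following bound completes the proof of Theorem~\ref{thm:opt}(b).
The inf-convolution used in its proof is modelled on the growth lemmas of elliptic regularity theory.

\begin{proposition}
For every $a_0\in(1/2,1)$ there is $c<\infty$ such that $G_s(a_0)\ge\exp(-c/s^2)$ for all $s\in(0,1]$.
\end{proposition}

\begin{proof}
The map $\xx\mapsto\Pi(C^{-1/2}\xx)$ conjugates the sampler to one with $C=I$, so we assume $C=I$.
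Write $a_0=1/2+3\eps$, suppose that $\ua_s\ge a_0$, and let $\KK$, $\QQ$ and $\Sph_+$ be as in the proof of Theorem~\ref{thm:main}.
Implied constants depend only on $\eps$.

Let $\varrho$ be $\sqrt d$ times the geodesic distance, and put $E^r\defeq\{\varrho(\cdot,E)\le r\}$.
The total variation bound for a Gaussian shift, together with $\EE R\le\sqrt d$, gives
\begin{equation}\label{eq:shift}
\norm{\QQ(\xx,\cdot)-\QQ(\yy,\cdot)}_\TV\le\varrho(\xx,\yy)/s.
\end{equation}
Also, $\QQ$ commutes with rotations, and the planar rotation taking $\yy$ to $\xx$ moves no point by more than $\varrho(\xx,\yy)$.
Hence
\begin{equation}\label{eq:rotate}
\QQ(\xx,E^r)\ge\QQ(\yy,E)\qquad\text{if }\varrho(\xx,\yy)\le r.
\end{equation}

Put $\delta_1\defeq F(-2\sqrt\kappa)$, so that $\log(1/\delta_1)=O(s^{-2})$.
L\'evy's concentration inequality \citep{Ledoux} gives $\mu_0(A)\mu_0(B)\le4\exp(-c_0\varrho(A,B)^2)$ with an absolute $c_0>0$.
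We can therefore fix an even integer $n\ge2$ with $n=O(s^{-2})$ such that
\begin{equation}\label{eq:levy}
\mu_0(E)\ge\delta_1\quad\Longrightarrow\quad\mu_0(E^{n\eps s/2})\ge1-\eps/2.
\end{equation}
Put $\delta\defeq\eps/16$.
The corresponding $v$ in Lemma~\ref{lem:regular} satisfies $\log(1/v)=O(s^{-2})$.
Given $f\in L^2(\mu)$, choose $D$, $D_\pm$, $m$ and $g=(f-m)_+$ as in the proof of Proposition~\ref{prop:general}.
For $0\le k\le n$ define
\[
p_k\defeq\sum_{i=1}^{k+1}\KK^i(\cdot,D_-),\qquad E_k\defeq\{\xx\in\Sph_+:p_{n-k}(\xx)<v\eps^{n-k}\}.
\]
The sets $E_k$ increase with $k$.
Moreover, $E_n\subseteq D\cup D_-^*$, so $\mu_0(E_n)\le3\delta<\eps/4$.
For $k<n$ we have $p_{n-k}\ge\KK p_{n-k-1}$.
Thus the chain moves from a point of $E_k$ to $\Sph_+\setminus E_{k+1}$ with probability less than $\eps$.
As it accepts with probability at least $a_0$,
\begin{equation}\label{eq:majority}
\QQ(\xx,E_{k+1})\ge\tfrac12+2\eps\qquad\text{for }\xx\in E_k,\ k<n.
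\end{equation}

We claim that $\mu_0(E_0)<\delta_1$.
Suppose not, and put
\[
\psi(\xx)\defeq\min\{k+2j:\ 0\le k\le n,\ j\in\{1,2,\ldots\},\ \varrho(\xx,E_k)\le j\eps s\}.
\]
By \eqref{eq:levy}, $\mu_0(\psi\le n)\ge1-\eps/2$.
Let $\Omega$ be the part of $\{\psi\le n\}$ on which some minimiser $(k,j)$ has $j\ge2$.
For $\xx\in\Omega$, the inequalities \eqref{eq:shift}, \eqref{eq:rotate} and \eqref{eq:majority} give
\[
\QQ\bigl(\xx,E_{k+1}^{(j-1)\eps s}\bigr)\ge\tfrac12+\eps,
\]
and every proposal in this set strictly decreases $\psi$.
By symmetry of $\mu_0\otimes\QQ$, a strict decrease has probability at most $1/2$ under that measure.
Hence $\mu_0(\Omega)\le1/(1+2\eps)\le1-\eps$.
So on a set of prior measure at least $\eps/2$ there is a minimiser with $j=1$ and $k<n$.
On this set $\QQ(\cdot,E_n)\ge1/2$, by \eqref{eq:shift} and \eqref{eq:majority}.
Invariance of $\mu_0$ now gives $\mu_0(E_n)\ge\eps/4$, a contradiction.

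By Lemma~\ref{lem:regular}, $\QQ$ is regular at level $\delta_1$ with $u=2F(-2)<1/8$.
Since $a>1/2$ on $\Sph_+$, Lemma~\ref{lem:small}(a) yields
\[
\int_{E_0}g^2\,\rd\mu\le8\,\cE_{\KK}(g)+\tfrac12\norm g_\mu^2 .
\]
Outside $E_0$ we use that $g$ vanishes on $D_-$, and that $\cE_{\KK^i}\le i\,\cE_{\KK}$ by the spectral theorem:
\[
v\eps^n\int_{\Sph_+\setminus E_0}g^2\,\rd\mu\le\int g^2p_n\,\rd\mu\le\sum_{i=1}^{n+1}\cE_{\KK^i}(g)\le(n+1)^2\,\cE_{\KK}(g).
\]
Combining these estimates with the corresponding ones for $(f-m)_-$, we conclude that
\[
\frac1{\gap_\mu(\KK)}\le16+\frac{2(n+1)^2}{v\,\eps^n}=\exp\bigl(O(s^{-2})\bigr).\qedhere
\]
\end{proof}

\end{document}
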